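# A short proof that the extension problem for odd-dimensional spheres is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vokřínek proved that one can decide whether a map $A\to Y$ extends over a finite complex $X\supseteq A$, provided that $Y$ is $d$-connected, $d\ge1$, and $\pi_nY$ is finite for $2d<n<\dim X$. We give a short proof that uses only classical homotopy theory. We show that a map which does not extend still fails to extend after composition with some map from $Y$ to a Kan complex that is finite in each dimension. Both answers therefore have finite certificates, and the algorithm searches for one.

## 1. Introduction

A simplicial set is *finite* if it has finitely many nondegenerate simplices. It is *degreewise finite* if it has finitely many simplices in each dimension. Throughout, $(X,A)$ is a pair of finite simplicial sets. A map defined on $A$ *extends* if its geometric realization has a continuous extension to $|X|$.

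**Theorem 1** (Vokřínek [V]). *There is an algorithm with the following input:*

- *a pair $(X,A)$ of finite simplicial sets;*
- *a finite $d$-connected simplicial set $Y$, $d\ge1$, with $\pi_nY$ finite for $2d<n<\dim X$;*
- *a simplicial map $f\colon A\to Y$.*

*It decides whether $f$ extends.*

### Previous work

Brown [B] treated simply connected targets with finite homotopy groups. Čadek et al. [C1, C2] treated the stable range $\dim X\le 2d+1$. They also showed that the problem is undecidable for even-dimensional spheres [C3]. Manin [M] generalized Theorem 1 to simply connected targets that are rational H-spaces in the relevant range of dimensions.

The proofs in [V] and [M] are the only ones I know. Both construct, by induction up the Postnikov tower, a computable action of an H-space on a Postnikov stage of $Y$. Both also rest on substantial earlier algorithms. The proof in [V] combines a calculus of higher differences with:

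- the computation of Postnikov towers by effective homology [C2];
- the computation of H-group structures and of stable groups of homotopy classes [C1];
- an algorithm that decides whether two maps are homotopic [FV].

### What is new

Our proof uses none of these ingredients, and no other algorithmic result from topology. The algorithm computes no homotopy group, homology group or Postnikov stage. It rests on the following principle, which I have not seen stated before.

**Theorem 2.** *Let $D\ge1$, and let $Y$ be a finite simply connected simplicial set such that*

$$\text{the Hurewicz map }\ \pi_nY\otimes\mathbb Q\to H_n(Y;\mathbb Q)\ \text{ is injective for }2\le n<D.\tag{H}$$

*Suppose that $\dim X\le D$ and that the simplicial map $f\colon A\to Y$ does not extend. Then there are a degreewise finite Kan complex $Z$ and a simplicial map $w\colon Y\to Z$ such that $wf$ does not extend.*

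Condition (H) is equivalent to Manin's rational H-space condition through dimension $D-1$, and we obtain decidability in that generality. The proof also shows that the problem is in NP for fixed $Y$ and $D$ (Section 6). Neither [V] nor [M] gives a complexity bound.

The idea is already visible for $Y=S^3$ and $\dim X=5$. There one must extend an integral cocycle, which is a linear problem, so that a $Sq^2$ obstruction vanishes. That obstruction depends only on the cocycle modulo 2. We show that all the obstructions are periodic in a similar way.

**Credit for ideas.** Deducing decidability from detection in finite quotients goes back to McKinsey [McK]. Lemma 3 below is a standard Hopf algebra argument, and statements like it appear in [M, §3]. Lemma 4 is in the spirit of the profinite completion of Artin–Mazur and Sullivan [AM, Su]. We prove both lemmas in full.

## 2. Classical facts used

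We use basic simplicial homotopy theory [May] and the following facts. None is needed in an effective form.

**(F1) Kan complexes.** Let $Z$ be a Kan complex. Every homotopy class of maps from a simplicial set to $Z$ contains a simplicial map. A simplicial map $A\to Z$ that extends has a simplicial extension, because $Z$ is a retract of the singular complex of $|Z|$. If a simplicial group $G$ acts freely on $Z$, then $Z\to Z/G$ is a Kan fibration and $Z/G$ is a Kan complex [May, §§7, 16, 18].

**(F2) Eilenberg–MacLane complexes.** For an abelian group $\pi$ and $n\ge2$, let $K(\pi,n)$ be the simplicial abelian group whose $m$-simplices are the normalized $\pi$-valued $n$-cocycles on $\Delta^m$. It represents $H^n(-;\pi)$. The normalized $(n-1)$-cochains likewise form a contractible complex $L$, and the coboundary $\delta\colon L\to K(\pi,n)$ is a Kan fibration [May, §§23–24]. If $\pi$ is finite, then $L$ is degreewise finite.

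**(F3) Moore–Postnikov towers.** Call a map *$n$-connected* if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. Let $Y\to K$ be a map of simply connected complexes with homotopy fibre $F$. Then there are $n$-connected maps $Y\to E_n$, $n\ge1$, where $E_1=K$ and $E_{n+1}$ is the homotopy fibre of a map $E_n\to K(\pi_nF,n+1)$ [H, Theorem 4.71].

**(F4) Compression.** If $u\colon Y\to E$ is $D$-connected and $\dim X\le D$, then $f\colon A\to Y$ extends if and only if $uf$ does. This is [H, Lemma 4.6], applied to the mapping cylinder of $u$.

**(F5) The Serre spectral sequence.** For a fibration $E\to B$ with connected fibre $F$, there is a natural filtration
$$H^n(E;\pi)=\Phi^0\supseteq\Phi^1\supseteq\dots\supseteq\Phi^n,$$
where $\Phi^n$ is the image of $H^n(B;\pi)$. For $s<n$, the quotient $\Phi^s/\Phi^{s+1}$ is naturally a subquotient of $H^s(B;H^{n-s}(F;\pi))$, taken with local coefficients [Se].

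**(F6) Homotopy groups.** Let $Y$ be a finite $d$-connected complex, $d\ge1$. Its homotopy groups are finitely generated [Se]. The Hurewicz map $\pi_nY\otimes\mathbb Q\to H_n(Y;\mathbb Q)$ is an isomorphism for $2\le n\le2d$; this is the rational Hurewicz theorem [KK].

## 3. The algorithm: Theorem 2 implies Theorem 1

Put $D=\max(\dim X,1)$. The hypothesis of Theorem 1 implies (H). For $n\le2d$ this is (F6), and for $2d<n<D$ we have $\pi_nY\otimes\mathbb Q=0$.

To *fill a horn* in a simplicial set $W$ is to attach $\Delta^n$ along a map $\Lambda^n_i\to W$. Consider two kinds of certificate.

- **Yes-certificate:** a finite sequence of horn fillings leading from $Y$ to a simplicial set $Y'$, and a simplicial extension $X\to Y'$ of $f$.
- **No-certificate:** a finite simplicial set $Z$ in which every horn $\Lambda^n_i\to Z$ with $n\le D+1$ has a filler, and a simplicial map $w\colon Y\to Z$ such that $wf$ has no simplicial extension $X\to Z$.

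Each certificate is a finite object and can be verified by finitely many checks. **The algorithm enumerates candidates of both kinds until it finds a valid one.** We must show that a yes-certificate exists exactly when $f$ extends, and a no-certificate exactly when it does not.

For a simplicial set $W$, let $W^\infty$ be the Kan complex obtained by filling all horns that have no filler, and repeating this countably many times. The realization of any sequence of horn fillings retracts onto $|W|$.

*Yes-certificates.* If one exists, then $f$ extends, because $|Y'|$ retracts onto $|Y|$. Conversely, if $f$ extends, then by (F1) it has a simplicial extension $X\to Y^\infty$. Since $X$ and all horns are finite, this extension needs only finitely many of the fillings.

*No-certificates.* Let $(Z,w)$ be one. Filling a horn $\Lambda_i^n$ with $n\ge D+2$ does not change the $D$-skeleton, and every horn with $n\le D+1$ lies in the $D$-skeleton. By induction on the rounds of filling, $Z^\infty$ has the same $D$-skeleton as $Z$. If $f$ extended, then by (F1) the map $wf$ would have a simplicial extension $X\to Z^\infty$. Its image would lie in $Z$, a contradiction.

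Conversely, if $f$ does not extend, take $Z$ and $w$ from Theorem 2. Replacing $Z$ by its skeleton of dimension $\max(D+1,\dim Y)$ gives a no-certificate. ∎

## 4. Periodic complexes

A *lattice* is a connected simplicial abelian group $K$ such that each $K_m$ is free abelian of finite rank. For $N\ge1$, the subgroup $NK\cong K$ is again a lattice.

A Kan complex $E$ is *periodic* if some lattice $K$ acts freely on it with $E/K$ degreewise finite. In that case every $E/NK$ is degreewise finite, and it is a Kan complex by (F1). A lattice acting on itself is periodic.

**Lemma 3.** *Let $K$ be a lattice, $\pi$ a finite abelian group, and $M=|\pi|^n$. Multiplication by $M$ on $K$ induces the zero map on $H^t(K;\pi)$ for $0<t\le n$.*

*Proof.* Write $[a]\colon K\to K$ for multiplication by $a$.

First let $\pi=\mathbb Z/p$ with $p$ prime. By duality we may work in mod $p$ homology. We use induction on $n$, the case $n=0$ being empty. Put $a=p^{n-1}$. Then $[a]_*$ vanishes in degrees $0<t<n$, and hence so does $[pa]_*$. To treat degree $n$, factor $[pa]$ as
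$$K\xrightarrow{\ \text{diagonal}\ }K^p\xrightarrow{\ [a]\times\dots\times[a]\ }K^p\xrightarrow{\ \text{sum}\ }K.$$
By the Künneth formula and the connectedness of $K$, the diagonal sends $x\in H_n(K;\mathbb Z/p)$ to the sum of the $p$ terms $1\otimes\dots\otimes x\otimes\dots\otimes1$, plus terms having a factor of degree strictly between $0$ and $n$. The second map kills these extra terms. Hence $[pa]_*x=p\cdot[a]_*x=0$.

For general $\pi$, use induction on $|\pi|$. Choose a proper nonzero subgroup $\pi'$, and put $M'=|\pi'|^n$ and $M''=|\pi/\pi'|^n$. For $x\in H^t(K;\pi)$, the class $[M'']^*x$ maps to zero in $H^t(K;\pi/\pi')$. It therefore comes from $H^t(K;\pi')$ and is killed by $[M']^*$. Since $M=M'M''$, we are done. ∎

**Lemma 4.** *Let $E$ be periodic, $\pi$ a finite abelian group, and $n\ge2$. The homotopy fibre of any map $k\colon E\to K(\pi,n)$ is weakly equivalent to a periodic complex.*

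*Proof.* Let $K$ be the lattice acting on $E$, and put $M=|\pi|^n$. For $N\ge1$, let $\Phi_N^s$ be the filtration (F5) of $H^n(E;\pi)$ for the fibration $E\to E/NK$.

The identity of $E$ gives a map from the fibration $E\to E/MNK$ to the fibration $E\to E/NK$. On fibres it is the inclusion $MNK\subseteq NK$, which is isomorphic to $[M]\colon K\to K$. By Lemma 3 it induces zero on the cohomology of the fibres in degrees $1,\dots,n$. So for $s<n$, the identity of $H^n(E;\pi)$ induces the zero map $\Phi_N^s/\Phi_N^{s+1}\to\Phi_{MN}^s/\Phi_{MN}^{s+1}$. This says that $\Phi_N^s\subseteq\Phi_{MN}^{s+1}$. Therefore
$$H^n(E;\pi)=\Phi_1^0\subseteq\Phi_M^1\subseteq\dots\subseteq\Phi_{M^n}^n.$$

Thus, for $N=M^n$, every class in $H^n(E;\pi)$ comes from $E/NK$. After a homotopy, we may assume that $k$ is simplicial and factors through $E/NK$. By (F2), its homotopy fibre is modelled by the Kan complex
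$$E'=\{(e,c)\in E\times L: k(e)=\delta c\}.$$
Since $k$ is $NK$-invariant, the lattice $NK$ acts freely on $E'$ through the first coordinate. The quotient is contained in $(E/NK)\times L$, so it is degreewise finite. ∎

**Lemma 5.** *Let $E$ be periodic with lattice $K$. If a simplicial map $h\colon A\to E$ does not extend, then for some $N\ge1$ the composite $A\to E\to E/NK$ does not extend.*

*Proof.* By (F1) it suffices to consider simplicial extensions. Put $B=E/K$. Choosing one simplex in each orbit identifies $E_m$ with $B_m\times K_m$. Since the action is simplicial, each face or degeneracy operator $\theta$ has the form
$$\theta(b,t)=(\theta b,\ \theta t+c_\theta(b))$$
for some function $c_\theta$. The same formula modulo $N$ describes $E/NK$. Write $h=(h_1,h_2)$ in these coordinates.

A simplicial map on $X$ is the same as a compatible family of values on the finitely many simplices of dimension at most $\dim X$. So an extension of $h$ consists of an extension $g\colon X\to B$ of $h_1$, together with elements $t_x\in K_m$, for $x\in X_m$ and $m\le\dim X$, satisfying
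$$t_{\theta x}=\theta t_x+c_\theta(g(x)),\qquad t_a=h_2(a)\quad(a\in A).\tag{$S_g$}$$
Here all the simplices involved have dimension at most $\dim X$. There are only finitely many maps $g$. For each of them, $(S_g)$ is a finite system of linear equations over $\mathbb Z$. The extensions of $A\to E/NK$ correspond in the same way to the solutions of these systems modulo $N$.

An integer system $Tz=b$ with no integer solution has no solution modulo some positive integer. Indeed, $b$ is nonzero in the finitely generated abelian group $\operatorname{coker}T$, and no nonzero element of such a group is divisible by every positive integer.

By hypothesis no $(S_g)$ has an integer solution. So each $(S_g)$ is unsolvable modulo some $N_g$. Take $N=\prod_gN_g$. ∎

## 5. Proof of Theorem 2

**Step 1: map $Y$ to a lattice.** For $2\le n<D$, let $r_n$ be the rank of the finitely generated group $\pi_nY$. By (H), the rational Hurewicz map has a left inverse. Clearing denominators gives a homomorphism $H_n(Y;\mathbb Z)\to\mathbb Z^{r_n}$ whose composite with $\pi_nY\to H_n(Y;\mathbb Z)$ has finite kernel and cokernel. By the universal coefficient theorem, this homomorphism comes from a class in $H^n(Y;\mathbb Z^{r_n})$. These classes define a map
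$$v\colon Y\to K=\prod_{2\le n<D}K(\mathbb Z^{r_n},n),$$
and $K$ is a lattice.

For $n<D$, the map $v_*\colon\pi_nY\to\pi_nK$ has finite kernel and cokernel. Also $\pi_DK=0$. By the long exact sequence, the homotopy fibre $F$ of $v$ has $\pi_nF$ finite and abelian for $1\le n<D$.

**Step 2: climb the tower.** Apply (F3) to $v$. The first stage $E_1=K$ is periodic. By Lemma 4 and induction, each of $E_2,\dots,E_D$ is weakly equivalent to a periodic complex. By (F1) we obtain a $D$-connected simplicial map
$$u\colon Y\to E,$$
where $E$ is periodic, say with lattice $K'$.

**Step 3: pass to a finite quotient.** Since $f$ does not extend, neither does $uf$, by (F4). By Lemma 5 there is an $N$ such that
$$A\xrightarrow{\ f\ }Y\xrightarrow{\ u\ }E\longrightarrow E/NK'$$
does not extend. Take $Z=E/NK'$, and let $w$ be the composite $Y\to Z$. ∎

This also completes the proof of Theorem 1.

## 6. A complexity bound

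**Corollary 6.** *Fix $Y$ and $D$ as in Theorem 2; for example, let $Y$ be a sphere of odd dimension at least 3 and let $D$ be arbitrary. Then the extension problem for inputs $(X,A,f)$ with $\dim X\le D$ is in NP.*

*Proof.* The map $u\colon Y\to E$ of Step 2 depends only on $Y$ and $D$. In dimensions at most $D$, the coordinates in the proof of Lemma 5 describe $E$ and $u$ by finitely many finite tables and integer matrices. We build these into the verifier.

By (F4) and (F1), the map $f$ extends if and only if one of the systems $(S_g)$ for $h=uf$ has an integer solution. The witness is $g$, which assigns to each simplex of $X$ of dimension at most $D$ an element of a fixed finite set. The verifier checks that $g$ is a simplicial extension of $h_1$ and that $(S_g)$ is solvable. This system has polynomial size, and integer linear systems can be solved in polynomial time [Sch, Chapter 5]. ∎
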